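# A short proof of finite-time blow-up for the Boussinesq system in sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgindi and Jeong proved that Lipschitz, finite-energy solutions of the inviscid Boussinesq system can blow up in every sector of opening less than $\pi$. Their solutions lie in a class where the system is locally well posed and the Euler equation is globally well posed. We give a short, complete proof of these results. It uses no Green's function of the sector, no pressure estimate, no separate one-dimensional existence theory and no equation for a cut-off error. It also covers more data and bounds the lifespan explicitly. For example, a fluid at rest whose density is even and equals $|x|$ near the corner blows up.

## 1. Results

Fix $0<\alpha<1$ and $0<L<\pi/2$. Constants may depend on both. Put
$$m=\tan L,\qquad \Omega=\{|x_2|<mx_1\},\qquad \Omega_*=\overline\Omega\setminus\{0\}.$$
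"Even" and "odd" refer to $x_2\mapsto-x_2$. The Boussinesq system is
$$\partial_tu+u\cdot\nabla u+\nabla\Pi=-\rho e_1,\qquad \partial_t\rho+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0,\tag{1}$$
with $u$ tangent to $\partial\Omega$. Let $\omega=\operatorname{curl}u=\partial_1u_2-\partial_2u_1$. Since $\Omega$ is simply connected, the evolution equations are equivalent to
$$\partial_t\omega+\operatorname{div}(u\omega)=\partial_2\rho,\qquad \partial_t\rho+\operatorname{div}(u\rho)=0.\tag{2}$$

Write $x=e^{s+i\theta}$ and $r=e^s$. This identifies $\Omega_*$ with the strip $\Sigma=\mathbb R\times[-L,L]$. Let $d$ be the Euclidean distance in $(s,\theta)$. We denote by $\mathring C^\alpha$ the Banach algebra $C^\alpha(\Sigma)$, with norm
$$\|f\|=\|f\|_\infty+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{d(x,x')^\alpha}.$$
This is equivalent to the norm $\|f\|_\infty+[\,|x|^\alpha f\,]_{C^\alpha(\overline\Omega)}$ of [EJ]. Indeed, both are dilation invariant, they are comparable on $1\le r\le2$, and pairs with $|x|\ge2|x'|$ contribute at most $C\|f\|_\infty$ to either.

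Let $E$ be the space of Lipschitz vector fields $v$ on $\overline\Omega$ such that $v(0)=0$, $\nabla v\in\mathring C^\alpha$, $v_1$ is even, $v_2$ is odd, and $v$ is tangent to both sides. It is a Banach space with norm $\|\nabla v\|$. By Lemma 4 below, each odd $\omega\in\mathring C^\alpha$ is the curl of a unique divergence-free field $K\omega\in E$.

A *solution* on $[0,T]$ is a continuous pair $(\omega,\rho)$ on $[0,T]\times\Omega_*$, with $\omega$ odd and $\rho$ even, such that
$$N(t):=\|\omega(t)\|+\|\nabla\rho(t)\|$$
is bounded and (2) holds in distributions with $u=K\omega$.

**Theorem 1 (well-posedness).** *Let $\omega_0$ be odd and $\rho_0$ even, with $\omega_0,\nabla\rho_0\in\mathring C^\alpha$.*

*(a) There is a unique maximal solution. Its lifespan $T^*$ has a positive lower bound depending only on $N(0)$. The functions $\omega,\nabla\rho$ belong to $C([0,T^*);\mathring C^\beta)$ for all $0<\beta<\alpha$. This also holds for $\beta=\alpha$ if $\omega_0,\nabla\rho_0\in\mathring C^{\alpha'}$ for some $\alpha'>\alpha$.*

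*(b) If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty\,dt=\int_0^{T^*}\|\nabla\rho\|_\infty\,dt=\infty$.*

*(c) If $\rho_0=0$, then $T^*=\infty$ and $\|\omega(t)\|\le\exp(Ce^{Ct})$, where $C$ depends only on $\|\omega_0\|$.*

**Theorem 2 (blow-up).** *Suppose in addition that, for some sequence $\lambda_j>0$ and every $x\in\Omega_*$,*
$$\omega_0(\lambda_jx)\to w_0(x_2/x_1),\qquad \lambda_j^{-1}\rho_0(\lambda_jx)\to x_1\,p_0(x_2/x_1).\tag{3}$$
*Assume that $w_0\in C^1[-m,m]$ is nondecreasing, and that $p_0\in C^2[-m,m]$ is nonnegative, convex and nonconstant. Then*
$$T^*\le\frac{\pi}{\cos L\,\sqrt{p_0(m)-p_0(0)}}<\infty.$$

**Corollary 3.** *Let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. Take $u_0=0$ and either*
$$\text{(i) }\ \rho_0=|x|\chi(|x|),\qquad\text{or}\qquad\text{(ii) }\ \rho_0=\sqrt{1+|x|^2}.$$
*Then $\omega,\nabla\rho\in C([0,T^*);\mathring C^\alpha)$, we have $T^*\le\pi/\sqrt{\cos L\,(1-\cos L)}$, and both integrals in Theorem 1(b) diverge.*

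*In case (i) the data are compactly supported and smooth away from $0$. Moreover $u(t),\rho(t)\in L^2(\Omega)$, and $u,\rho\in W^{1,\infty}([0,T]\times\Omega)$ for every $T<T^*$. In case (ii), $\omega_0,\nabla\rho_0\in L^\infty\cap C^\infty(\overline\Omega)$.*

Replacing $(u,\rho)$ by $(\tau u(\tau t,x),\tau^2\rho(\tau t,x))$ with $\tau=T^*$ moves the blow-up time to $1$.

### Previous work

These statements recover Theorems A–D of Elgindi and Jeong [EJ] in all their sectors $\{\gamma|x_2|\le x_1\}$, where $\gamma=1/m>0$. Theorem 1(a),(b) is their Theorem A, and Theorem 1(c) is their Theorem B. The two cases of Corollary 3 give their Theorems C and D.

One correction is necessary. Their Theorem A asserts continuity in time in the $\mathring C^\alpha$ norm for all data. As usual for transport in Hölder spaces, this is false as written, and Remark 1 gives a counterexample. It does hold for our blow-up examples.

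The proof in [EJ], which builds on [EJ2], is the simplest previous proof I know for all these sectors. See [DE] for a survey. For openings below $\pi/2$, [EJ, §7] has a shorter ODE mechanism, which does not reach right or obtuse angles. Choi [C] recently developed the Euler theory in these spaces on acute sectors, again using the Green's function.

Blow-up without a corner is known by much longer arguments. See [CH] for the half-plane, [EP] for the plane, and [CLM, AB] for the forced system. Those results concern different settings and are not used here.

### What is new

The main contribution is the proof.

| Step | In [EJ] | Here |
|---|---|---|
| Elliptic theory | Singular integrals of the sector's Green's function, in two Hölder scales | One absolutely convergent Fourier series and textbook local estimates |
| Existence and uniqueness | An iteration, then a weighted logarithmic pressure estimate | One application of Picard–Lindelöf |
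| Scale-invariant solutions | Separate existence and stability theory | A consequence of uniqueness |
| Their blow-up | Five signs propagated in three stages, an approximation argument, trigonometric kernels | One $2\times2$ linear ODE and Chebyshev's inequality, for all angles at once |
| Compactly supported data and smooth data | Two different remainder estimates | One application of Arzelà–Ascoli |

The use of scale-invariant solutions is due to [EJ]. So are the two main signs in §4, which read $g'\ge0$ and $P+P''\ge0$ in their notation $\omega=g(\theta)$, $\rho=rP(\theta)$, and the idea of coupling total vorticity to boundary density.

Theorem 2 adds an explicit lifespan bound. It also dispenses with their hypotheses $P_0'\ge0$ and (for $L=\pi/4$) $P_0(\pi/4)>\sqrt2P_0(0)$. The latter excludes $\rho_0=|x|$.

The other ingredients have classical origins. Passing to the strip is Kondrat'ev's method [K]. Treating the flow as an ODE in a function space follows Ebin and Marsden [EM]. We use Cauchy's form of the Lagrangian equations, as in [FZ, BF]. The proof of (4) uses the growth of $L^\ell$ constants, as in [Y]. Limits along rays at the origin are used for the Euler equation in [EMS].

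## 2. The div–curl problem

We use two standard local estimates. Let $D'\Subset D$ be concentric discs. Let $h\in C(\overline D)$ satisfy $\Delta h=f\in L^\infty(D)$ in distributions.

- **Schauder.** If $f\in C^\alpha(\overline D)$, then $\|h\|_{C^{2,\alpha}(\overline{D'})}\le C(\|h\|_\infty+\|f\|_{C^\alpha})$. The same holds on half-discs if $h=0$ on the diameter [GT, Theorems 4.6 and 4.11].
- **Calderón–Zygmund.** For $2\le\ell<\infty$, $\|h\|_{W^{2,\ell}(D')}\le C\ell\,(\|h\|_\infty+\|f\|_\infty)$, with $C$ independent of $\ell$. See [GT, §9.4], and [S, Ch. II, §6.2] for the constant.

**Lemma 4.** *The map $(\operatorname{div},\operatorname{curl}):E\to\mathring C^\alpha_{\rm even}\times\mathring C^\alpha_{\rm odd}$ is an isomorphism. The preimage $u=K\omega$ of $(0,\omega)$ satisfies*
$$\|\nabla u\|_\infty\le C\big(1+\|\omega\|_\infty\log(e+\|\omega\|)\big).\tag{4}$$

*Proof.* We have $\Delta_x(r^2G)=\mathcal LG$, where
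$$\mathcal L=(\partial_s+2)^2+\partial_\theta^2=e^{-2s}\Delta_{s,\theta}\,e^{2s}.$$
So the local estimates apply to $\mathcal L$. They are uniform under translations, since $\mathcal L$ has constant coefficients.

Let $f\in\mathring C^\alpha$ be even or odd, and extend it $2L$-periodically in $\theta$. Write $f=\sum_{n\in\mathbb Z}f_n(s)e^{in\kappa\theta}$, where $\kappa=\pi/L>2$. For periodic $G$, the equation $\mathcal LG=f$ reads
$$(\partial_s+2-n\kappa)(\partial_s+2+n\kappa)G_n=f_n.\tag{5}$$
For real $b\ne0$, the operator $\partial_s+b$ has an inverse of norm $1/|b|$ on bounded continuous functions on $\mathbb R$. Hence (5) has exactly one bounded solution, and
$$|G_n|\le\frac{\|f\|_\infty}{|n^2\kappa^2-4|}.$$
These bounds are summable. Thus $\mathcal LG=f$ has exactly one bounded continuous periodic distributional solution $G=G[f]$, and $\|G\|_\infty\le C\|f\|_\infty$.

By uniqueness, $G$ has the parity of $f$ about $\theta=0$, and hence about $\theta=\pm L$. If $f$ is odd, then $G=0$ on $\partial\Sigma$. If $f$ is even, its extension is $C^\alpha$ on the whole plane, and $\partial_\theta G=0$ on $\partial\Sigma$. In both cases Schauder's estimate gives $\|G\|_{C^{2,\alpha}(\Sigma)}\le C\|f\|$.

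The entries of $\nabla_x^2(r^2G)$ are linear combinations of $G$ and its first two $(s,\theta)$-derivatives, with coefficients that are smooth functions of $\theta$. Put $\nabla^\perp=(-\partial_2,\partial_1)$. Then
$$(f,\omega)\mapsto\nabla(r^2G[f])+\nabla^\perp(r^2G[\omega])$$
is a bounded right inverse of $(\operatorname{div},\operatorname{curl})$.

Suppose that $v\in E$ has zero divergence and curl. Then $v=\nabla^\perp\Psi$, where $\Psi$ is odd, harmonic, $O(r^2)$ and zero on $\partial\Omega$. By Schwarz reflection, $\Psi/r^2$ extends to a bounded periodic solution of $\mathcal LG=0$. Hence $v=0$.

To prove (4), average $\nabla u$ over the part of $\Sigma$ within distance $\varepsilon=e^{-\ell}$ of a given point. This set has area at least $c\varepsilon^2$. Hölder's inequality and the Calderón–Zygmund estimate give
$$\|\nabla u\|_\infty\le C\varepsilon^{-2/\ell}\ell\,\|\omega\|_\infty+C\varepsilon^\alpha\|\omega\|.$$
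Take $\ell=\frac2\alpha\log(e+\|\omega\|)$. ∎

Arzelà–Ascoli and the injectivity in Lemma 4 give the following.

$(*)$ *If odd functions $\omega_j$ are bounded in $\mathring C^\alpha$ and converge pointwise to $\omega$, then $K\omega_j\to K\omega$ in $C^1_{\rm loc}(\Omega_*)$.*

## 3. Proof of Theorem 1

### Trajectories

For any solution, $(*)$ shows that $u$ and $\nabla u$ are continuous on $[0,T]\times\Omega_*$. By Arzelà–Ascoli, so is $\nabla\rho$. The flow $X=X_t$ of $u$ therefore consists of area-preserving $C^1$ diffeomorphisms of $\Omega_*$. They preserve each side and commute with the reflection.

In the coordinates $(s,\theta)$ the velocity is the complex quotient $u/x$. It is bounded by $\|\nabla u\|_\infty$ and is $d$-Lipschitz with constant $2\|\nabla u\|_\infty$. In particular, $X_t$ is bi-Lipschitz for $d$.

The change of variables $x=X_t(a)$ shows that (2) is equivalent to the first two equations in
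$$\rho\circ X=\rho_0,\qquad \partial_t(\omega\circ X)=\partial_2\rho\circ X,\qquad \partial_t(\nabla\rho\circ X)=-\big((\nabla u)^{T}\nabla\rho\big)\circ X.\tag{6}$$
The third follows from $\nabla\rho\circ X=(\nabla X)^{-T}\nabla\rho_0$.

Thus $\omega$ and $\nabla\rho$ change at a bounded rate along trajectories of bounded $d$-speed. Consequently
$$\|\omega(t)-\omega(t')\|_\infty+\|\nabla\rho(t)-\nabla\rho(t')\|_\infty\le C|t-t'|^\alpha,\qquad|\partial_t\rho|\le C|x|,\tag{7}$$
where $C$ depends only on $T$ and $\sup N$.

### The ODE

Put $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. For $X,V\in E$ define
$$A_XV=\big(\{V_1,X_2\}+\{X_1,V_2\},\ \ \{V_1,X_1\}+\{V_2,X_2\}\big).$$
This is a bounded bilinear map $E\times E\to\mathring C^\alpha_{\rm even}\times\mathring C^\alpha_{\rm odd}$. If $X$ is a diffeomorphism of $\Omega_*$ with Jacobian $1$, the chain rule gives
$$A_X(v\circ X)=(\operatorname{div}v,\operatorname{curl}v)\circ X,\qquad \{X_1,f\circ X\}=\partial_2f\circ X.\tag{8}$$

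The identity map belongs to $E$, and $A_{\rm id}=(\operatorname{div},\operatorname{curl})$ is invertible. By the Neumann series, $A_X^{-1}$ exists and is bounded and Lipschitz in $X$ on some ball $\|X-{\rm id}\|_E<\delta$. Take $\delta\le\frac12$ so small that $X(e_1)\in\Omega$ on this ball.

By Picard–Lindelöf, the system
$$\dot X=A_X^{-1}(0,W),\qquad \dot W=\{X_1,\rho_0\},\qquad (X,W)(0)=({\rm id},\omega_0)\tag{9}$$
has a unique solution in $E\times\mathring C^\alpha_{\rm odd}$, with $X$ in this ball, for a time depending only on $N(0)$.

### Existence

Since $\overline\Omega$ is convex, $X-{\rm id}$ is $\frac12$-Lipschitz. So $X$ is bi-Lipschitz. It fixes $0$ and, by tangency, maps each side onto itself.

The set $X(\Omega)$ is therefore open, connected and disjoint from $\partial\Omega$, and its boundary is $\partial\Omega$. Hence it is a component of $\mathbb R^2\setminus\partial\Omega$. As it contains $X(e_1)$, it equals $\Omega$. Since $|X(a)|$ is comparable to $|a|$, the map $X$ is also bi-Lipschitz for $d$. So composition with $X^{-1}$ is bounded on $\mathring C^\alpha$.

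The first component of $A_X\dot X$ is $\partial_t\det\nabla X$. Hence $\det\nabla X=1$. Define
$$u=\dot X\circ X^{-1}\in E,\qquad\omega=W\circ X^{-1},\qquad\rho=\rho_0\circ X^{-1}.$$
Then $N$ is bounded. By (8) and (9), $u=K\omega$ and (6) holds. So $(\omega,\rho)$ is a solution.

### Uniqueness

Take any solution, with flow $X$, and put $W=\omega\circ X$. We have $\partial_t\nabla X=(\nabla u\circ X)\nabla X$, and the coefficient is bounded in $\mathring C^\alpha$. Gronwall's inequality, applied to $\nabla X(a)$ and to $\nabla X(a)-\nabla X(a')$, bounds $\nabla X$ in $\mathring C^\alpha$.

Therefore $(X,W)$ is a Lipschitz curve in $E\times\mathring C^\alpha_{\rm odd}$. By (6) and (8), it satisfies (9) pointwise in space for a short time. The right side of (9) is norm continuous along this curve, so the curve is the Picard solution. Restarting gives uniqueness on any common interval of existence.

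We obtain a maximal solution. If $T^*<\infty$, then $N$ is unbounded on $[0,T^*)$, since the local existence time depends only on $N$.

### Continuation

Suppose that $\partial_t(f\circ X)=h\circ X$. Differentiating the Hölder quotient of $f$ along two trajectories gives
$$\|f(t)\|\le\|f(0)\|+\int_0^t\big(2\|\nabla u\|_\infty\|f\|+\|h\|\big).\tag{10}$$
Apply this to (6), using $\|fg\|\le\|f\|_\infty\|g\|+\|f\|\,\|g\|_\infty$ and $\|\nabla u\|\le C\|\omega\|$. We get
$$e+N(t)\le Z(t):=e+N(0)+C\int_0^t\big(1+\|\nabla u\|_\infty+\|\nabla\rho\|_\infty\big)N.$$

If $\int_0^{T^*}\|\nabla\rho\|_\infty<\infty$, then $\|\omega\|_\infty$ is bounded by (6). So (4) gives
$$\frac d{dt}\log Z\le C\big(\|\nabla\rho\|_\infty+\log Z\big).$$
Thus $N$ is bounded on bounded time intervals, and $T^*=\infty$. When $\rho_0=0$, the same inequality gives $\log Z\le Ce^{Ct}$, which is (c).

By (6) we also have $\|\nabla\rho(t)\|_\infty\le\|\nabla\rho_0\|_\infty\exp\int_0^t\|\nabla u\|_\infty$. This completes the proof of (b).

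Finally, (7) and interpolation give continuity in $\mathring C^\beta$ for $\beta<\alpha$. For data in $\mathring C^{\alpha'}$ with $\alpha<\alpha'<1$, the solutions for the two exponents coincide, and by (b) they have the same lifespan. This gives the last assertion of (a). ∎

## 4. Proof of Theorem 2

### Step 1. Reduction to scale-invariant data

The rescaling
$$(\omega,\rho)\mapsto\big(\omega(t,\lambda x),\ \lambda^{-1}\rho(t,\lambda x)\big)\tag{11}$$
maps solutions to solutions and leaves $N$ unchanged.

Fix $T<T^*$ and rescale by $\lambda_j$. By (3), (7) and the bound on $N$, the rescaled solutions are locally bounded and locally equicontinuous on $[0,T]\times\Omega_*$. A subsequence converges locally uniformly, and the limit obeys the same bound on $N$. The velocities are bounded by $C|x|$ and converge by $(*)$, so (2) passes to the limit.

The limit is thus a solution on $[0,T]$ with data $w_0(x_2/x_1)$ and $x_1p_0(x_2/x_1)$. In particular, $w_0$ is odd and $p_0$ is even. These data are invariant under (11). By uniqueness, so is the limit solution. We work with this solution and bound $T$.

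### Step 2. Equations in the slope variable

Put $y=x_2/x_1\in[-m,m]$, and let primes denote $\partial_y$. By scale invariance,
$$\omega=w(t,y),\qquad\rho=x_1p(t,y),\qquad u=\nabla^\perp\big(x_1^2\phi(t,y)\big)=x_1\,(-\phi',\ 2\phi-y\phi').$$
Here $w$ and $\phi$ are odd, and $\phi(t,\pm m)=0$. The functions $w,p,p',\phi,\phi',\phi''$ are continuous in $(t,y)$. The relation $\operatorname{curl}u=\omega$ reads
$$(1+y^2)\phi''-2y\phi'+2\phi=w.\tag{12}$$

Since $u\cdot\nabla y=2\phi$, the derivative along trajectories is $D=\partial_t+2\phi\,\partial_y$. Since $\nabla\rho=(p-yp',\,p')$, the equations (6) give
$$Dp=\phi'p,\qquad Dw=p',\qquad D(p')=\phi''p-\phi'p'.\tag{13}$$
The first equation shows that $p\ge0$.

### Step 3. The vorticity stays monotone

Use (12) to eliminate $\phi''$ from (13). Along trajectories, $(w,p')$ then solves an inhomogeneous linear ODE whose coefficients involve only $y,\phi,\phi',p$. These coefficients and the initial values are $C^1$ functions of the starting point. The flow of $2\phi$ consists of $C^1$ diffeomorphisms of $[-m,m]$. By differentiable dependence on parameters, $w$ and $p'$ are $C^1$, and their equations may be differentiated in $y$.

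Differentiating (12), the lower-order terms cancel:
$$(1+y^2)\phi'''=w'.\tag{14}$$
Differentiating (13) now gives
$$D(w')=-2\phi'w'+p'',\qquad D(p'')=\frac{p}{1+y^2}\,w'-3\phi'p''.$$
Along each trajectory this is a linear system for $(w',p'')$ with nonnegative off-diagonal coefficients. Such a system preserves nonnegativity: after integrating factors remove the diagonal, every term of the Picard series is nonnegative. Since $w_0',p_0''\ge0$, we conclude that $w'\ge0$.

Put $c=\cos L$, so that $c^2=1/(1+m^2)$. By oddness, $w=\phi''=0$ at $y=0$. Integrating (14) therefore yields
$$\phi''\ge c^2w\ge0\qquad\text{on }[0,m].$$

### Step 4. A Riccati inequality

Define
$$M(t)=\int_0^mw\,dy,\qquad q(t)=p(t,m)-p(t,0).$$
We have $M\ge0$. Also $q_0:=q(0)>0$, because $p_0$ is even, convex and nonconstant.

Chebyshev's inequality states that $\int_0^mfg\ge\frac1m\int_0^mf\int_0^mg$ for nondecreasing $f,g$. It follows by integrating $(f(y)-f(z))(g(y)-g(z))\ge0$ over $[0,m]^2$.

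On $[0,m]$ the functions $\phi'$ and $w$ are nondecreasing, and $\int_0^m\phi'=0$. Hence
$$\dot M=\int_0^m(p'-2\phi w')=q+2\int_0^m\phi'w\ \ge\ q.$$
A second application gives
$$m\,\phi'(m)=\int_0^my\phi''\ \ge\ c^2\int_0^myw\ \ge\ \frac{c^2m}2M.$$
The points $y=0$ and $y=m$ are stationary. Since $p(0)\ge0$ and $\phi'(0)\le\phi'(m)$,
$$\dot q=\phi'(m)p(m)-\phi'(0)p(0)\ \ge\ \phi'(m)\,q.$$
So $q$ stays positive, and
$$\dot M\ge q,\qquad\dot q\ge\tfrac12c^2Mq.$$

Let $Q(t)=\int_0^tq$. Then $Q\le M$, so $\ddot Q\ge\frac12c^2Q\dot Q$. Integrating gives $\dot Q\ge q_0+\frac14c^2Q^2$. Equivalently,
$$\frac d{dt}\arctan\frac{cQ}{2\sqrt{q_0}}\ \ge\ \frac{c\sqrt{q_0}}2.$$
Hence $T<\pi/(c\sqrt{q_0})$. As $T<T^*$ was arbitrary, the theorem follows. ∎

## 5. Proof of Corollary 3

In both cases $\nabla\rho_0$ has bounded $(s,\theta)$-derivatives of all orders, so Theorem 1 applies with every exponent. Condition (3) holds with $w_0=0$ and $p_0=\sqrt{1+y^2}$: take $\lambda_j\to0$ in case (i) and $\lambda_j\to\infty$ in case (ii). Since $p_0(m)-p_0(0)=1/\cos L-1$, Theorem 2 gives the stated bound on $T^*$.

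It remains to check the energy and Lipschitz claims in case (i). Fix $T<T^*$. By (6) and $|u|\le C|x|$, there is $R$ such that $\omega$ and $\rho$ vanish for $r\ge R$ and $t\le T$.

For $r\ge R$ the modes of $G[\omega]$ are bounded solutions of (5) with right side zero. Since $\kappa>2$ and $G[\omega]$ is odd, the stream function $\Psi=r^2G[\omega]$ has the form
$$\Psi=\sum_{n\ge1}b_n(t)\,(R/r)^{n\kappa}\sin n\kappa\theta\quad(r>R),\qquad|b_n(t)|\le2\sup_{r=R}|\Psi(t)|.$$
Thus
$$|u(t,x)|\le C_R\,|x|^{-1-\kappa}\sup_{r\le R}|u(t)|\qquad\text{for }|x|\ge2R.\tag{15}$$
So $u$ is bounded in $L^2\cap L^\infty$ on $[0,T]$.

On each of the finitely many Picard intervals covering $[0,T]$, (9) shows that $\dot X$ is Lipschitz in time with values in $E$. Hence $u=\dot X\circ X^{-1}$ is Lipschitz in time on bounded sets. By linearity, (15) also holds for $u(t)-u(t')$, which gives the same conclusion on all of $\Omega$.

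Finally, $\rho$ is bounded with bounded support, and $\nabla u$, $\nabla\rho$ and $\partial_t\rho=-u\cdot\nabla\rho$ are bounded. ∎

## 6. Remarks

The proofs above do not depend on these remarks.

**Remark 1 (continuity in time).** Take $\rho_0=0$ and a point $a\in\Omega$ off the axis. Choose an odd, compactly supported $\omega_0$ that is smooth except at $a$ and its mirror image, with $\omega_0-|x-a|^\alpha$ smooth near $a$. After adding the curl of a smooth, compactly supported, divergence-free field in $E$, we may assume that $u_0(a)\ne0$.

For small $t>0$, the function $\omega(t)=\omega_0\circ X_t^{-1}$ is $C^1$ near $a$. Therefore $\|\omega(t)-\omega_0\|\ge|a|^\alpha$. So $\beta=\alpha$ cannot be allowed for all data in Theorem 1(a). By (6), the Lagrangian quantities $\omega\circ X$ and $\nabla\rho\circ X$ are always continuous in $\mathring C^\alpha$.

**Remark 2 (higher regularity).** With the higher-order local Schauder estimates, the isomorphism of Lemma 4 and the ODE (9) work in the same way in $C^{k,\alpha}(\Sigma)$. Let $N_k$ be the corresponding norm of $(\omega,\nabla\rho)$. Differentiating their equations up to $k$ times in $(s,\theta)$ and applying (10) gives
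$$N_k(t)\le CN_k(0)+C\int_0^t(1+N_{k-1})N_k.$$
By induction, the lifespan does not depend on $k$. So the solutions of Corollary 3 are smooth in space on $\Omega_*$ for $t<T^*$.

**Remark 3 (acute sectors).** If $L<\pi/4$, the parity assumptions in Theorem 1 can be dropped, as noted in [EJ]. In Lemma 4, reflect the divergence evenly and the curl oddly across $\theta=\pm L$. The period becomes $4L$, and $\kappa=\pi/(2L)>2$. The rest of §§2–3 is unchanged.

Step 1 of §4 then applies to the smooth, compactly supported data $u_0=0$, $\rho_0=(x_2+mx_1)\chi(|x|)$. The limit is the affine solution
$$w=w(t),\qquad p=\dot w\,(y+m),\qquad\phi=\frac{w\,(y^2-m^2)}{2(1-m^2)},\qquad\dot w=1+\frac{m\,w^2}{2(1-m^2)},\qquad w(0)=0.$$
It blows up because $m<1$, and hence so does the solution with these data. This is the ODE mechanism of [EJ, §7].

## References

[AB] L. Alpöge and T. Buckmaster, *Blowup for the Boussinesq equations with smooth forcing*, preprint, cims.nyu.edu/~tristanb/boussinesq.pdf.

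[BF] N. Besse and U. Frisch, *A constructive approach to regularity of Lagrangian trajectories for incompressible Euler flow in a bounded domain*, Comm. Math. Phys. 351 (2017); arXiv:1603.09219.

[C] J. Choi, *Well-posedness threshold of the 2D Euler equations in Hölder spaces on infinite sectors*, arXiv:2610.26315.

[CH] J. Chen and T. Y. Hou, *Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary*, Comm. Math. Phys. 383 (2021); arXiv:1910.00173.

[CLM] D. Córdoba, A. Laín-Sanclemente and L. Martínez-Zoroa, *Finite-time singularity via multi-layer degenerate pendula for the 2D Boussinesq equation with uniform $C^{1,\sqrt{4/3}-1-\epsilon}\cap L^2$ force*, arXiv:2505.20988.

[DE] T. D. Drivas and T. M. Elgindi, *Singularity formation in the incompressible Euler equation in finite and infinite time*, EMS Surv. Math. Sci. 10 (2023); arXiv:2203.17221.

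[EJ] T. M. Elgindi and I.-J. Jeong, *Finite-time singularity formation for strong solutions to the Boussinesq system*, Ann. PDE 6 (2020); arXiv:1708.02724. Section numbers refer to the arXiv version.

[EJ2] T. M. Elgindi and I.-J. Jeong, *Symmetries and critical phenomena in fluids*, Comm. Pure Appl. Math. 73 (2020); arXiv:1610.09701.

[EM] D. G. Ebin and J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970), 102–163.

[EMS] T. M. Elgindi, R. W. Murray and A. R. Said, *On the long-time behavior of scale-invariant solutions to the 2d Euler equation and applications*, arXiv:2211.08418.

[EP] T. M. Elgindi and F. Pasqualotto, *From instability to singularity formation in incompressible fluids*, arXiv:2310.19780.

[FZ] U. Frisch and V. Zheligovsky, *A very smooth ride in a rough sea*, Comm. Math. Phys. 326 (2014); arXiv:1212.4333.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

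[K] V. A. Kondrat'ev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obshch. 16 (1967), 209–292.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[Y] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032–1066.
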